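\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{reduction}[theorem]{Reduction}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Region}{\textsc{Region}}
\newcommand{\para}[1]{\smallskip\noindent\emph{#1}}

\title{Near-Optimal Local Algorithms for Exact Cuts in Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local cut algorithms look for a small vertex set with a small boundary around a
given seed, without reading the rest of the graph. In weighted graphs their natural
targets are the extreme sets, i.e., the sets whose cut value is smaller than that of
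each proper subset. For extreme sets with at most $\sigma$ vertices and volume at most
$\nu$, the best known exact algorithms, due to Nalam and Saranurak, take
$\tO(\nu\sigma^2)$ and $\tO(\sigma^4)$ time. They asked whether $\tO(\sigma^2)$ is
possible. We show that it is.
First, we present randomized algorithms that list all such sets containing the seed in
time $\tO(\nu)$ from plain adjacency lists, and in time $\tO(\sigma^2)$ from adjacency
lists that are ordered by weight and carry prefix sums.
Second, we show unconditionally that both bounds are optimal up to polylogarithmic
factors.
Finally, we rule out the extension to directed graphs that Nalam and Saranurak
suggested: there $\Omega(n)$ queries are necessary even for $\nu=O(\log n)$.
\end{abstract}

\section{Introduction}

\noindent\emph{Local cut algorithms.}
Many graph algorithms repeatedly split off a vertex set that is only weakly attached to
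the remaining graph. When this set is tiny, reading the whole graph in order to find it
is wasteful. A \emph{local} algorithm receives a seed vertex inside the set and runs in
time that depends on the size of the set. Such algorithms are used for
clustering~\cite{ACL06,OZ14}, for edge and vertex connectivity~\cite{CHI17,FNS20}, and for
dynamic minimum cut~\cite{EHL25}.
Most of them have one of two limitations. Those based on diffusion or on local
flows~\cite{ACL06,OZ14} only approximate the cut value. Those based on reversing
paths~\cite{CHI17,FNS20} are exact, but their running time grows with the cut value,
which in a weighted graph can be far larger than the set.

\para{Extreme sets.}
The \emph{cut value} $d(S)$ of a vertex set $S$ is the total weight of the edges that
leave $S$, and its \emph{volume} $\vol(S)$ is the sum of its unweighted degrees.
The set is \emph{extreme} if $d(A)>d(S)$ for each non-empty proper subset $A$ of $S$.
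Extreme sets are a classical tool for connectivity augmentation~\cite{WN87,CLP22}.
They witness every small cut, because an inclusion-minimal set of cut value below $k$
is extreme.

\para{Basic problem and previous results.}
Nalam and Saranurak~\cite{NS23} introduced the following problem for undirected graphs
with $n$ vertices, $m$ edges, and positive integer weights at most $W$.
\begin{quote}
\textsc{LocalKCut}. Given a vertex $x$ and numbers $\nu,\sigma,k$, return a set $S\ni x$
with $\vol(S)\le\nu$, $|S|\le\sigma$, and $d(S)<k$, or report correctly that no
\emph{extreme} set has these properties.
\end{quote}
They showed that the problem becomes W[1]-hard in $\sigma$ if the word ``extreme'' is
dropped. They also gave the first exact algorithms whose running time does not depend
on $k$. One takes $O(\nu\sigma^2\log^2 n)$ time, which is cubic in $\nu$ for sparse
graphs. The other takes $O(\sigma^4\log n)$ time after $O(m\sigma^2\log^2n)$
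preprocessing. Under the online matrix-vector (OMv) conjecture they proved a lower bound
of $\sigma^{2-o(1)}$, and they posed it as an open problem to reach $\tO(\sigma^2)$.
They further proposed to extend their algorithms to directed graphs.
El-Hayek, Henzinger, and Li~\cite{EHL25} later adapted the method to approximately
extreme sets, with a success probability of $\Omega(1/\sigma^2)$ per trial in the
extreme case. We are not aware of an improvement of either bound.

\para{Our results.}
Throughout, $\tO$ hides factors polylogarithmic in $n$ and $W$.
\begin{itemize}
\item \emph{Undirected graphs.} Our algorithms list, with high probability, \emph{all}
extreme sets that contain $x$ and obey the size bound (Theorem~\ref{thm:main}).
\begin{enumerate}
\item \emph{Bounded volume.} Given plain adjacency lists, we need $\tO(\nu)$ time.
This improves on $\tO(\nu\sigma^2)$.
\item \emph{Bounded number of vertices.} Given adjacency lists that are ordered by weight
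and carry prefix sums, we need $\tO(\sigma^2)$ time. This improves on $\tO(\sigma^4)$ and
answers the question of~\cite{NS23}. The lists do not depend on $\sigma$, and they can be
maintained in $O(\log n)$ time per edge update.
\end{enumerate}
We prove matching lower bounds of $\Omega(\nu)$ and $\Omega(\sigma^2)$ queries, which
need no conjecture (Theorem~\ref{thm:lbundir}).
\item \emph{Directed graphs.} We show that $\Omega(n)$ queries are necessary for directed
graphs of constant degree, even if $\nu,\sigma=O(\log n)$ and $W=O(n)$
(Theorem~\ref{thm:lbdir}). So no bound polynomial in $\nu$ and $\log(nW)$ is possible.
\end{itemize}
Unlike the bounds of~\cite{NS23}, our upper bounds depend polylogarithmically on $W$.
That paper also asks for $\tO(\sigma)$ time with more elaborate preprocessing, with a view
to computing maximal $k$-edge-connected subgraphs. We do not study this variant or this
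application.

\para{Technique and earlier ideas.}
Our approach resembles the method by which Chatterjee, Dvo\v{r}\'ak, Henzinger, and
Loitzenbauer~\cite{CDHL16} solve generalized B\"uchi games. To detect a closed set whose
attractor has at most $2^i$ vertices, they search a subgraph with $O(2^i)$ edges per
vertex on average and treat vertices of too large degree as lying outside the set.
Increasing $i$ step by step makes the effort proportional to what is found.
This \emph{hierarchical graph decomposition} goes back to~\cite{HKW99,CH14}, and it was
applied to cuts of constant size in~\cite{HKL15}.

With weights, the sparse graph can no longer decide the question: an omitted edge of
tiny weight may determine whether $d(S)<k$. We therefore use it only to compute a slightly
larger \emph{region} that contains $S$. We then contract everything outside the region
and run an exact global algorithm. A similar use of small kernels appears in~\cite{LNP21}
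for vertex connectivity.

Our sparse graph is Karger's random skeleton~\cite{Kar99}, which we analyze with a variant
of the cut counting argument of~\cite{Kar93}. In the skeleton we route a flow from $x$ by
reversing paths to random endpoints, as Forster et al.~\cite{FNS20} do. The flow nearly
saturates the boundary of $S$. The new step is to recover a superset of $S$ from it.
We sample the residual graph a second time and show that, with constant probability, $S$
is closed in the sample and is reachable in it from initial segments of the flow paths.
This can be seen as an approximate and local form of the description of minimum cuts by
closed sets of a residual graph~\cite{PQ80}.

\para{Implications.}
\begin{enumerate}
\item \emph{Output-sensitive search.} The size of the target need not be known. The
smallest extreme set $S\ni x$ with $d(S)<k$ is found in time
$\tO(\min\{\vol(S),|S|^2\})$ (Corollary~\ref{cor:doubling}).
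\item \emph{Dynamic graphs.} All extreme sets with at most $\sigma$ vertices can be
maintained in $\tO(\sigma^2)$ worst-case time per edge update. This gives the exact minimum
cut of weighted graphs of conductance $\phi$ in $\tO(1/\phi^2)$ time per update
(Corollary~\ref{cor:dynamic}).
\end{enumerate}

\para{Outline.}
Section~\ref{sec:prelim} contains the definitions and the known algorithms that we use.
Section~\ref{sec:region} shows how to compute a region, and Section~\ref{sec:local}
derives the local algorithms. The lower bounds are in Section~\ref{sec:lb}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions for Cuts in Graphs}

\noindent\emph{Graphs and cuts.}
Let $G=(V,E,w)$ be an undirected graph without loops or parallel edges, with $n=|V|\ge2$
and $w\colon E\to\{1,\dots,W\}$. We write $d(u)$ for $d(\{u\})$. The cut function
satisfies
\begin{equation}\label{eq:posi}
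d(A\setminus B)+d(B\setminus A)\le d(A)+d(B)\qquad\text{for all }A,B\subseteq V.
\end{equation}
In~\cite{NS23} the volume counts each incident edge once. This changes it by a factor of
at most two, and either version can be evaluated on our output.
``With high probability'' (w.h.p.) means with probability at least $1-n^{-a}$, for a
constant $a$ of our choice. We work on a word RAM and assume that $n$ and $W$ are known.

\para{Tight, extreme, and solid sets.}
A non-empty set $S$ is \emph{tight} if $d(A)\ge d(S)$ for all non-empty $A\subseteq S$.
It is \emph{extreme} if, in addition, the inequality is strict for $A\ne S$.
Both sides of a minimum cut are tight. It is convenient to allow $S=V$, with $d(V)=0$;
this set is easily discarded from any output.
For $\lambda>0$, a non-empty set is \emph{$\lambda$-solid} if all its non-empty subsets,
including itself, have cut value at least $\lambda$.

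\para{Kernel graphs.}
For $R\subseteq V$, the \emph{kernel graph} $G_R$ consists of $G[R]$ and a new vertex $o$.
Each $u\in R$ is joined to $o$ with the total weight of its edges to $V\setminus R$, if
this weight is positive. Subsets of $R$ have the same cut value in $G$ and in $G_R$.
Hence a subset of $R$ is extreme in $G$ iff it is extreme in $G_R$.

\para{Access to the graph.}
\emph{Plain lists} are adjacency lists with edge weights and stored lengths.
\emph{Ordered lists} hold the edges of each vertex in order of non-increasing weight and
answer the following queries:
\begin{itemize}
\item the degree of $u$;
\item the $i$th edge of $u$, and the total weight of the first $i$ edges of $u$;
\item the weight of the edge $\{u,v\}$, if it exists.
\end{itemize}
With balanced search trees, each query and each edge update takes $O(\log n)$ time.
Some information beyond plain lists is needed for a bound in terms of $\sigma$ alone,
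since otherwise even computing $d(x)$ requires reading all edges of $x$.
The graph $G_R$ can be built in time $\tO(|R|+\vol(R))$ from plain lists and in time
$\tO(|R|^2)$ from ordered lists.

The following uncrossing facts are standard.

\begin{lemma}\label{lem:uncross}
Let $Y$ be extreme, let $S$ be tight, and let $Y\cap S\neq\emptyset$.
\begin{enumerate}
\item We have $Y\subseteq S$ or $S\subseteq Y$. In particular, the extreme sets that
contain a given vertex form a chain.
\item If $d(Y)<d(S)$, then $S\subseteq Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
If both $Y\setminus S$ and $S\setminus Y$ were non-empty, we would have
$d(Y\setminus S)>d(Y)$ and $d(S\setminus Y)\ge d(S)$, contradicting~\eqref{eq:posi}.
For the second point, $Y\subseteq S$ would imply $d(Y)\ge d(S)$.
\end{proof}

\subsection{Known Algorithms}

We apply two global algorithms to kernel graphs.

\begin{theorem}[\cite{HLRW24}]\label{thm:mincut}
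A minimum cut of a connected undirected graph with $m$ edges and positive integer weights
can be computed deterministically in time $\tO(m)$.
\end{theorem}

\begin{theorem}[\cite{CLP22}]\label{thm:extreme}
There is a Monte Carlo algorithm that, given a connected undirected graph with $m$ edges
and positive integer weights, computes w.h.p.\ the laminar family of all its extreme sets,
represented as a tree, in time $\tO(m)$.
\end{theorem}

Extreme sets induce connected subgraphs, so Theorem~\ref{thm:extreme} extends to
disconnected graphs component by component.

\begin{corollary}\label{cor:minimizer}
Given $G_R$ with $R\ne\emptyset$, we can compute deterministically, in time near-linear in
the size of $G_R$, an extreme set $Y\subseteq R$ whose cut value is minimum among the
non-empty subsets of $R$.
\end{corollary}
\begin{proof}
Multiply all weights by $|R|+1$, and then add weight $1$ between $o$ and each vertex of
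$R$. The side $Y\not\ni o$ of a minimum cut minimizes $(|R|+1)d(Y)+|Y|$. Thus $Y$
minimizes $d$ and has the fewest vertices among the minimizers, so it is extreme.
\end{proof}

We also use that a geometric random variable with parameter $1/\lambda$, for an integer
$\lambda\le nW$, can be drawn in expected time $\tO(1)$~\cite{BF13}.

\section{Finding a Region around a Small Tight Set}\label{sec:region}

\subsection{Basic Algorithm}

The algorithm of~\cite{NS23} draws random ranks for the edges, biased by their weights,
and runs Prim's algorithm from $x$. This simulates random contraction. An extreme set $S$
is the minimum cut of $G_S$, so with probability $\Omega(1/|S|^2)$ the tree spans $S$
before it leaves $S$. The factor $\sigma^2$ in both previous bounds is the number of
repetitions this requires. We remove it by asking only for a superset of $S$, which we
find with constant probability.

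\subsection{Counting Solid Sets}

We use the parameters
\[
L=\lceil 12\ln n\rceil+3,\qquad \eps=\frac1{80L},\qquad \kappa=\frac{2L}{\eps^2},\qquad
f=(1-\eps)\kappa .
\]
Both $\kappa$ and $f$ are integers in $O(\log^3 n)$.

Karger's bound on the number of small cuts is relative to the minimum cut of the whole
graph. That value may be far below $d(S)$, so we count solid sets instead.

\begin{lemma}\label{lem:count}
For every $\lambda>0$ and every integer $\alpha\ge1$, at most $n^{6\alpha}$ of the
$\lambda$-solid sets have cut value at most $\alpha\lambda$. Consequently,
\[
\sum_{A\text{ is $\lambda$-solid}} e^{-L\,d(A)/\lambda}<\frac1{10}.
\]
\end{lemma}
\begin{proof}
Repeatedly contract a random edge between distinct supervertices, chosen with probability
proportional to its weight, until no such edge remains. Let $\mathcal L$ be the family of
all supervertices that ever occur, including the singletons. Then $|\mathcal L|<2n$.

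Fix a $\lambda$-solid set $A$ with $d(A)\le\alpha\lambda$. Suppose that at some moment $A$
is a union of $j>2\alpha$ supervertices. Each of them has cut value at least $\lambda$, so
the remaining edges with an endpoint in $A$ weigh at least $j\lambda/2$ in total.
Contractions outside $A$ do not change these edges. Hence the next of them to be contracted
leaves $A$ with probability at most $2\alpha/j$. Otherwise $A$ becomes a union of $j-1$
supervertices. Therefore $A$ is a union of at most $2\alpha$ members of $\mathcal L$ with
probability at least
\[
\prod_{j=2\alpha+1}^{|A|}\Bigl(1-\frac{2\alpha}{j}\Bigr)\ge n^{-2\alpha}.
\]
Here the product equals $1/\binom{|A|}{2\alpha}$ for $|A|>2\alpha$ and is empty otherwise.
In every outcome there are at most $(2n)^{2\alpha}$ such unions. By linearity of
expectation, the number of sets $A$ is at most $(2n^2)^{2\alpha}\le n^{6\alpha}$.

For the sum, group the solid sets by $\alpha=\lfloor d(A)/\lambda\rfloor\ge1$. The group
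of $\alpha$ has at most $n^{6(\alpha+1)}\le n^{12\alpha}$ members. So the sum is at most
$\sum_{\alpha\ge1}n^{12\alpha}e^{-L\alpha}\le\sum_{\alpha\ge1}e^{-3\alpha}<1/10$.
\end{proof}

\subsection{Our Improved Algorithm}\label{sec:improved}

\noindent\emph{Notation.}
The input consists of the seed $x$, a positive integer $\lambda\le nW$, a positive integer
\emph{cost} $c(u)$ for each vertex, and a positive integer \emph{budget} $b$.
We write $c(A)=\sum_{u\in A}c(u)$ and $N=10\kappa b$, and ``solid'' means $\lambda$-solid.
We assume the following conditions, which we establish in Section~\ref{sec:local}.
\begin{enumerate}
\item[(C1)] We have $c(u)\ge d(u)/(2\lambda)$, and $c(u)$ can be evaluated in time $\tO(1)$.
\item[(C2)] After $\tO(c(u))$ time spent on $u$, we know $d(u)$, and for any $i$ we can find
in time $\tO(1)$ the edge that carries the $i$th unit of weight at $u$.
\item[(C3)] If $c(R)\le N$, then $G_R$ can be built in time $\tO(b)$.
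\end{enumerate}
A \emph{target} is a tight set $S\ni x$ with $c(S)\le b$ and
$\lambda\le d(S)\le(1+\eps)\lambda$. Every non-empty subset of a target is solid.

\begin{theorem}\label{thm:region}
Under \textup{(C1)--(C3)} we can compute in time $\tO(b)$ a random set $R$ with
$c(R)\le N$ such that $\Pr[S\subseteq R]\ge2/5$ for each target $S$.
\end{theorem}

\para{The skeleton.}
For each edge $e$ we perform $\kappa\,w(e)$ independent trials with success probability
$1/\lambda$. The unweighted multigraph $H$ has one copy of $e$ for each success.
Let $\delta(A)$ be the number of edges of $H$ that leave $A$. It is a sum of independent
indicator variables with mean $\kappa\,d(A)/\lambda$. The algorithm generates only the part
of $H$ that it looks at, but in the correctness proof we regard $H$ as drawn in advance.

\para{The residual graph.}
The directed multigraph $D$ initially has two opposite arcs for each edge of $H$. The
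algorithm repeatedly reverses a path of $D$ that starts at $x$. In other words, it augments
an integral flow in $H$ with unit capacities, and $D$ is the residual graph. If $g(A)$
denotes the net flow out of $A$, then at all times
\begin{equation}\label{eq:res}
\text{$\delta(A)-g(A)$ arcs of $D$ leave $A$, and $\delta(A)+g(A)$ arcs of $D$ enter $A$.}
\end{equation}

\medskip
\noindent\fbox{\begin{minipage}{0.96\linewidth}
\textbf{Algorithm} \Region$(x,\lambda,c,b)$

\smallskip
\emph{Phase 1.} For $j=1,\dots,f$:
\begin{enumerate}
\item Grow a tree from $x$ along arcs of $D$, one vertex at a time, until its vertex set
$X$ satisfies $c(X)\ge N$ or no arc leaves $X$.
\item If $c(X)\ge N$, choose $t_j\in X$ at random with probability $c(t_j)/c(X)$.
\item Otherwise compute $Y\subseteq X$ by applying Corollary~\ref{cor:minimizer} to $G_X$.
If $x\in Y$, return $Y$. If not, let $t_j$ be any vertex of $Y$.
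\item Reverse the arcs of the tree path from $x$ to $t_j$.
\end{enumerate}
\emph{Phase 2.}
\begin{enumerate}\setcounter{enumi}{4}
\item Decompose the flow into cycles and edge-disjoint paths $P_1,\dots,P_f$ of $H$, where
$P_j$ leads from $x$ to $t_j$.
\item Declare each arc of $D$ \emph{active} independently with probability $\eps^2$.
\item For each $j$, take the longest, possibly empty, prefix of $P_j$ for which the set of
vertices reachable from it along active arcs has cost at most $b$. Call this set $R_j$.
\item Return $R_1\cup\dots\cup R_f$.
\end{enumerate}
\end{minipage}}
\medskip

A vertex of very large cost ends the search as soon as it is reached, and its edges are
never examined. It plays the role of the excluded high-degree vertices in~\cite{CDHL16}.

For the analysis fix a target $S$ and consider three events.
\begin{enumerate}
\item[(E1)] Every solid set $A$ satisfies $\delta(A)\ge(1-\eps)\kappa\,d(A)/\lambda$.
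\item[(E2)] We have $\delta(S)\le(1+3\eps)\kappa$.
\item[(E3)] No vertex chosen in Step~2 lies in $S$.
\end{enumerate}

\begin{lemma}\label{lem:events}
Each of \textup{(E1)--(E3)} fails with probability at most $1/10$.
\end{lemma}
\begin{proof}
By the Chernoff bound, a solid set $A$ violates (E1) with probability at most
$\exp(-\eps^2\kappa\,d(A)/(2\lambda))=e^{-L\,d(A)/\lambda}$. Now apply
Lemma~\ref{lem:count}.
The mean of $\delta(S)$ is at most $(1+\eps)\kappa$, and $(1+\eps)^2\le1+3\eps$. So (E2)
fails with probability at most $e^{-\eps^2\kappa/3}=e^{-2L/3}<1/10$.
Whatever happened before, an execution of Step~2 picks a vertex of $S$ with probability at
most $c(S)/N\le1/(10\kappa)$. There are at most $f\le\kappa$ executions.
\end{proof}

The first phase either finds a superset of $S$ or sends all of its flow out of $S$.

\begin{lemma}\label{lem:phase1}
Assume \textup{(E1)} and \textup{(E3)}. If Step~3 returns a set, then this set contains $S$.
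If Phase~1 is completed, then $t_1,\dots,t_f\notin S$.
\end{lemma}
\begin{proof}
By (E3) we only need to consider an execution of Step~3, say in iteration $j$. No arc
leaves $X$, so \eqref{eq:res} gives $\delta(X)=g(X)\le j-1<(1-\eps)\kappa$. By (E1) the set
$X$ is not solid. Thus $d(Y)<\lambda\le d(S)$. By Lemma~\ref{lem:uncross}(2), either
$S\subseteq Y$ or $S\cap Y=\emptyset$. As $x\in S$, the first case applies if $x\in Y$ and
the second if $x\notin Y$.
\end{proof}

After the first phase few arcs leave $S$. The next lemma shows that, in contrast, many arcs
lead from within $S$ into each part of $S$ that avoids the beginnings of the paths.

\begin{lemma}\label{lem:gap}
Assume \textup{(E1)--(E3)} and that Phase~1 is completed. Let $Q_j$ be the longest prefix of
$P_j$ that lies in $S$, and let $Q$ be the set of vertices on $Q_1,\dots,Q_f$.
\begin{enumerate}
\item At most $4\eps\kappa$ arcs of $D$ leave $S$.
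\item For every non-empty $B\subseteq S\setminus Q$, at least $\kappa\,d(B)/(2\lambda)$ arcs
of $D$ lead from $S\setminus B$ to $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:phase1} we have $g(S)=f$, and by (E2) we have $\delta(S)-f\le4\eps\kappa$.
The first point follows from~\eqref{eq:res}.

For the second point, note that $B$ contains neither $x$ nor any $t_j$. Hence $g(B)=0$, and
exactly $\delta(B)$ arcs enter $B$. We bound the number of those that come from outside $S$.
Each $P_j$ ends outside $S$, so it has an edge $e_j$ directly after $Q_j$. The edges
$e_1,\dots,e_f$ are distinct, they leave $S$, and their endpoints in $S$ belong to $Q$.
Therefore at most $\delta(S)-f\le4\eps\kappa$ edges of $H$ join $B$ to $V\setminus S$. These
edges carry at most $8\eps\kappa$ arcs.

Since $B$ is solid, (E1) applies to it and $d(B)\ge\lambda$. So the number of arcs from
$S\setminus B$ to $B$ is at least
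\[
(1-\eps)\kappa\,\frac{d(B)}{\lambda}-8\eps\kappa
\;\ge\;(1-9\eps)\kappa\,\frac{d(B)}{\lambda}\;\ge\;\frac{\kappa\,d(B)}{2\lambda}.\qedhere
\]
\end{proof}

\begin{proposition}[Completeness of \Region]\label{prop:complete}
For each target $S$, the returned set contains $S$ with probability at least $1/2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:events}, the events (E1)--(E3) all hold with probability at least $7/10$.
Fix such an outcome of $H$ and of Phase~1. If Step~3 has returned a set, we are done by
Lemma~\ref{lem:phase1}. Otherwise fix the paths of Step~5. Only the choice of the active
arcs is still random, and we consider two further events.
\begin{enumerate}
\item[(E4)] No active arc leaves $S$.
\item[(E5)] For every non-empty $B\subseteq S\setminus Q$, some active arc leads from
$S\setminus B$ to $B$.
\end{enumerate}
By Lemma~\ref{lem:gap}(1), event (E4) fails with probability at most
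$4\eps\kappa\cdot\eps^2=8\eps L=1/10$. By Lemma~\ref{lem:gap}(2), a fixed set $B$ violates
(E5) with probability at most
$(1-\eps^2)^{\kappa d(B)/(2\lambda)}\le e^{-L\,d(B)/\lambda}$. All these sets are solid, so
by Lemma~\ref{lem:count} event (E5) fails with probability at most $1/10$.
Thus all five events hold with probability at least $1/2$. Assume that they do.

Let $A_j$ be the set of vertices reachable from $Q_j$ along active arcs. By (E4) we have
$A_j\subseteq S$ and hence $c(A_j)\le b$. So the prefix chosen in Step~7 contains $Q_j$, and
$A_j\subseteq R_j$. The union $A=A_1\cup\dots\cup A_f$ satisfies $Q\subseteq A\subseteq S$,
and no active arc leaves it. If $B=S\setminus A$ were non-empty, (E5) would give an active
arc from $A$ to $B$. Therefore $S=A\subseteq R_1\cup\dots\cup R_f$.
\end{proof}

\begin{proposition}[Runtime of \Region]\label{prop:time}
The algorithm returns a set of cost at most $N$ and can be implemented in expected time
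$\tO(b)$.
\end{proposition}
\begin{proof}
A set returned in Step~3 has cost below $N$, and the set returned in Step~8 has cost at
most $fb\le N$.

We say that a vertex is \emph{scanned} when a search asks for its outgoing arcs. In Step~1
we scan vertices only while $c(X)<N$. In Step~7 we extend the prefix one vertex at a time
and continue the same search. We stop as soon as the cost of the reached vertices exceeds
$b$, and keep the set of the last completed prefix. So the vertices scanned during the whole
execution have total cost at most $f(N+b)=\tO(b)$.

When $u$ is scanned for the first time, we run through the $\kappa\,d(u)$ trials of its
edges, jumping from one success to the next with geometric random variables. By (C2) we can
find the edge to which a success belongs. We ignore the success if the other endpoint was
scanned earlier, because the multiplicity of that edge is already fixed. Otherwise we store
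the new edge of $H$ at both endpoints. This generates $H$ with the correct distribution.
In the same way, the coin of an arc in Step~6 is tossed when it is first needed and is
then stored.

The trials for $u$ are independent of the preceding execution, and by (C1) their expected
number of successes is $\kappa\,d(u)/\lambda\le2\kappa\,c(u)$. Summing these conditional
expectations over the scanned vertices shows that the expected time for generating edges,
and the expected number $M$ of generated edges, are $\tO(b)$.
Each of the at most $2f$ searches, each reversal, and the flow decomposition take time
$\tO(M+1)$. By (C3) and Corollary~\ref{cor:minimizer}, each of the at most $f$ executions of
Step~3 takes time $\tO(b)$. Since $f=\tO(1)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
Run \Region, and return the empty set if it exceeds ten times the bound of
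Proposition~\ref{prop:time}. By Markov's inequality this lowers the success probability of
Proposition~\ref{prop:complete} by at most $1/10$.
\end{proof}

\section{Algorithms for Local Exact Cuts}\label{sec:local}

It remains to guess $\lambda$ and to choose the costs. We treat two settings.
In the \emph{volume setting} we have plain lists, and a set is \emph{small} if its volume is
at most $\nu$. In the \emph{size setting} we have ordered lists, and a set is \emph{small}
if it has at most $\sigma$ vertices. We assume $\nu,\sigma\ge1$.

\begin{proposition}\label{prop:kernel}
We can compute a set $R$ and its kernel graph $G_R$ such that w.h.p.\ $R$ contains every
small tight set $S\ni x$ with $d(S)>0$. This takes time $\tO(\nu)$ in the volume setting and
time $\tO(\sigma^2)$ in the size setting.
\end{proposition}
\begin{proof}
Let $\lambda_0=1$ and $\lambda_{i+1}=\lfloor(1+\eps)\lambda_i\rfloor+1$, and let $\Lambda$ be
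the set of those terms that are at most $nW$. Then $|\Lambda|=\tO(1)$.
Let $S$ be as in the statement. Since $1\le d(S)\le d(x)\le nW$, some $\lambda\in\Lambda$
satisfies $\lambda\le d(S)\le(1+\eps)\lambda$.

For $\lambda\in\Lambda$, let $G^\lambda$ be the graph with the weights
$\min\{w(e),2\lambda\}$, and let $d^\lambda$ be its cut function. Every set $A$ satisfies
$\min\{d(A),2\lambda\}\le d^\lambda(A)\le d(A)$. For the value of $\lambda$ that fits $S$,
it follows that $d^\lambda(S)=d(S)$ and that $S$ is tight in $G^\lambda$.
We apply Theorem~\ref{thm:region} to $G^\lambda$ with the following costs, for which $S$ is
a target.
\begin{itemize}
\item \emph{Volume setting.} Let $c(u)=1+\deg(u)$ and $b=2\nu$. Condition (C1) holds because
all weights are at most $2\lambda$. For (C2) we read the list of $u$ and compute its prefix
sums, and for (C3) we read the lists of $R$. The set $S$ has no isolated vertex, so
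$c(S)\le2\vol(S)\le b$. Each returned set has size and volume $\tO(\nu)$.
\item \emph{Size setting.} Let $c(u)=\sigma+\lceil d^\lambda(u)/(2\lambda)\rceil$ and
$b=2\sigma^2$. A binary search finds the edges of $u$ that are heavier than $2\lambda$. So the
ordered lists give the prefix sums of $G^\lambda$ in time $\tO(1)$, which yields (C1) and (C2).
A set of cost at most $N$ has at most $20\kappa\sigma$ vertices, which yields (C3).
Each $u\in S$ has at most $\sigma-1$ neighbors in $S$. Hence
$d^\lambda(u)\le2\lambda(\sigma-1)+d(S)\le2\lambda\sigma$, and $c(S)\le b$.
Each returned set has $\tO(\sigma)$ vertices.
\end{itemize}
We perform $O(\log n)$ independent runs for each $\lambda\in\Lambda$ and let $R$ be the union
of all results. Then $G_R$, with the original weights, can be built within the claimed time.
For each vertex that lies in some set $S$ as in the statement, fix one such set. By a union
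bound over these at most $n$ sets, w.h.p.\ $R$ contains all of them.
\end{proof}

By Lemma~\ref{lem:uncross}(1), the small extreme sets that contain $x$ form a chain. We
output a chain as a sequence of vertices in which some prefixes are marked.

\begin{theorem}\label{thm:main}
The chain of all small extreme sets that contain $x$, together with their cut values, can be
computed w.h.p.\ in time $\tO(\nu)$ in the volume setting and in time $\tO(\sigma^2)$ in the
size setting. In particular, \textsc{LocalKCut} can be solved w.h.p.\ in time $\tO(\nu)$ from
plain lists and in time $\tO(\min\{\nu,\sigma^2\})$ from ordered lists.
\end{theorem}
\begin{proof}
Compute $R$ by Proposition~\ref{prop:kernel} and add $x$ to it. The only extreme set that
contains $x$ and has cut value $0$ is the connected component of $x$. A graph search that is
aborted once the size bound is exceeded tests in time $\tO(\nu)$, respectively
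$\tO(\sigma^2)$, whether this component is small. If it is, we add it to $R$. Now w.h.p.\ $R$
contains all the sets we look for.

Apply Theorem~\ref{thm:extreme} to $G_R$ and extract the chain of extreme sets that contain
$x$ and avoid $o$. These are exactly the extreme sets of $G$ that contain $x$ and lie in $R$.
This chain is unique, so a majority vote over $O(\log n)$ runs makes the error probability
polynomially small in $n$, and not only in $|R|$. One sweep through $G_R$ gives the sizes,
volumes, and cut values of its members, and we keep the small ones.
For \textsc{LocalKCut} we return a member that obeys all three bounds, if there is one.
\end{proof}

As in the hierarchical graph decomposition, we can increase the size bound until the search
succeeds.

\begin{corollary}\label{cor:doubling}
Suppose that some extreme set containing $x$ has cut value below $k$, and let $S$ be the
smallest one. Given ordered lists, $x$, and $k$, we can find $S$ w.h.p.\ in time
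$\tO(\min\{\vol(S),|S|^2\}+1)$.
\end{corollary}
\begin{proof}
For $i=0,1,2,\dots$ apply Theorem~\ref{thm:main} with $\nu=4^i$ and with $\sigma=2^i$. Stop as
soon as a listed set has cut value below $k$. Each output is an initial segment of the chain of
all extreme sets containing $x$, so the smallest listed set of this kind is $S$. We stop at the
latest when $4^i\ge\min\{\vol(S),|S|^2\}$, and the running times form a geometric series.
\end{proof}

Recall that $G$ has \emph{conductance} at least $\phi$ if it is connected and
$d(A)\ge\phi\sum_{u\in A}d(u)$ for every set $A$ that has at most half of the total weighted
degree.

\begin{corollary}\label{cor:dynamic}
Let $G$ start without edges and undergo polynomially many edge insertions, deletions, and
weight changes. For a fixed $\sigma$, all extreme sets with at most $\sigma$ vertices can be
maintained w.h.p.\ in $\tO(\sigma^2)$ worst-case time per update, even against an adaptive
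adversary. With $\sigma=\lceil1/\phi\rceil$ this gives an exact minimum cut whenever the
conductance is at least $\phi$.
\end{corollary}
\begin{proof}
Initially the extreme sets are the singletons. We store the sets explicitly, with a list for
each vertex of the sets that contain it, and with a heap ordered by cut value.
Whether a set is extreme, and its cut value, depend only on the edges incident to it. So an
update of $\{u,v\}$ affects only sets that contain $u$ or $v$. At most $2\sigma$ of these are
stored. We delete them and recompute the two chains by Theorem~\ref{thm:main}. Each call uses
fresh random bits, so an adaptive adversary gains nothing.

Let $\lambda^*$ be the minimum cut value, and let $A$ be the side of a minimum cut with the
smaller weighted degree. Then $|A|\lambda^*\le\sum_{u\in A}d(u)\le\lambda^*/\phi$, so
$|A|\le\sigma$. A minimal subset of $A$ with cut value $\lambda^*$ is extreme. Hence the stored
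set other than $V$ with the smallest cut value is a minimum cut.
\end{proof}

\section{Lower Bounds for Local Exact Cuts}\label{sec:lb}

We give one lower bound for undirected graphs and one for directed graphs. Both hold for
randomized algorithms that are correct with probability at least $2/3$, and both reduce from
the following task. A vector $z\in\{0,1\}^K$ is either zero or has exactly one non-zero entry,
and we must decide which case holds. This requires reading at least $K/3$ entries. Indeed, an
algorithm that reads at most $q$ entries notices a non-zero entry in a uniformly random position
with probability at most $q/K$, and otherwise it behaves as on the zero vector.

\begin{theorem}\label{thm:lbundir}
In undirected graphs, \textsc{LocalKCut} requires $\Omega(\sigma^2)=\Omega(\nu)$ queries to
ordered lists on instances with $\nu=\Theta(\sigma^2)$.
\end{theorem}

The reduction combines the degree-preserving edge switch of Eden and Rosenbaum~\cite{ER18} with
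heavy edges that hold the target together, as in the OMv reduction of~\cite{NS23}.

\begin{reduction}\label{red:undir}
Given $z\in\{0,1\}^{s\times s}$, let $k=2s^2$. The vertices are $x$, $y$, and
$a_i,a_i',b_i,b_i'$ for $1\le i\le s$. Edges of weight $k$ join $x$ to all $a_i$ and $b_i$, and
join $y$ to all $a_i'$ and $b_i'$. For each pair $(i,j)$ we add two edges of weight $1$. These
are $\{a_i,b_j'\}$ and $\{a_i',b_j\}$ if $z_{ij}=0$, and $\{a_i,b_j\}$ and $\{a_i',b_j'\}$ if
$z_{ij}=1$. Each vertex lists its edges of weight $1$ by the index of the other endpoint.
Let $S$ consist of $x$ and all $a_i$ and $b_i$, and let $\sigma=|S|$ and $\nu=\vol(S)$.
\end{reduction}

\begin{lemma}\label{lem:undir}
If $z=0$, then every cut has value at least $k$. If $z\ne0$, then $S$ is extreme and $d(S)<k$.
\end{lemma}
\begin{proof}
Every non-empty set other than $S$, $V\setminus S$, and $V$ separates the endpoints of an edge
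of weight $k$. Moreover, $d(S)=2s^2-2\sum_{i,j}z_{ij}$.
\end{proof}

We have $\sigma=2s+1$ and $\nu=2s(s+2)$. Degrees and prefix sums do not depend on $z$, and every
other query depends on at most one entry of $z$. By Lemma~\ref{lem:undir}, an algorithm for
\textsc{LocalKCut} decides whether $z=0$. It therefore makes at least $s^2/3$ queries, which
proves Theorem~\ref{thm:lbundir}.

\smallskip
In a directed graph, let $d^+(S)$ be the total weight of the arcs that leave $S$. We define
extreme sets and \textsc{LocalKCut} with $d^+$ in place of $d$. A query may now name any vertex,
and it returns all incoming and outgoing arcs of that vertex with their weights. This covers
every preprocessing that stores at a vertex only information about its own arcs.

\begin{theorem}\label{thm:lbdir}
In directed graphs, \textsc{LocalKCut} requires $\Omega(n)$ queries, even if all degrees are at
most $6$, $W=O(n)$, and $\nu,\sigma=O(\log n)$.
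\end{theorem}

\begin{reduction}\label{red:dir}
Given $z\in\{0,1\}^K$, where $K\ge4$ is a power of two, let $k=2K$. Take a complete binary tree
with root $x$ whose $K$ leaves correspond to the entries of $z$. Add a vertex $\ell'$ for each
leaf $\ell$. There are two kinds of arcs.
\begin{itemize}
\item Arcs of weight $k$ lead from each non-root tree vertex to its parent, from each $\ell'$ to
$\ell$, and along a directed cycle through all vertices $\ell'$.
\item Each non-root tree vertex $v$ has an arc from its parent, whose weight is twice the number
of leaves in the subtree of $v$. Each leaf $\ell$ has an arc of weight $2-z_\ell$ to $\ell'$.
\end{itemize}
Let $\sigma=\log_2K+1$ and $\nu=6\sigma$.
\end{reduction}

\begin{lemma}\label{lem:dir}
If $z=0$, then $d^+(S)\ge k$ for all non-empty $S\ne V$. If $z_\ell$ is the only non-zero entry,
then the vertex set $P$ of the tree path from $x$ to $\ell$ is extreme and $d^+(P)=k-1$.
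\end{lemma}
\begin{proof}
Let $S\ne V$ be non-empty, and suppose that no arc of the first kind leaves $S$. If $S$ contained
a vertex of the cycle, it would contain the whole cycle, then all leaves, and then the whole tree.
So $S$ is a set of tree vertices that is closed under taking parents, and in particular $x\in S$.

A leaf $\ell\in S$ contributes $2-z_\ell$ to $d^+(S)$. A leaf outside $S$ lies below exactly one
tree arc that leaves $S$, and it accounts for $2$ of the weight of that arc. Hence
$d^+(S)=k-\sum_{\ell\in S}z_\ell$. This proves the first claim and shows $d^+(P)=k-1$.
A non-empty proper subset of $P$ is either not closed under taking parents or does not contain
$\ell$. In both cases its cut value is at least $k$.
\end{proof}

The graph has $n=3K-1$ vertices, and $P$ obeys the bounds $\sigma$ and $\nu$. Only queries to
$\ell$ and $\ell'$ depend on $z_\ell$, and they depend on no other entry. By Lemma~\ref{lem:dir},
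at least $K/3$ queries are needed, which proves Theorem~\ref{thm:lbdir}.
For $z=0$ the graph has no cut of value below $k$ at all. So the bound also holds for algorithms
that may return a proper subset of any size.

\section{Conclusion}

We have determined, up to polylogarithmic factors, the complexity of finding the small extreme
sets around a vertex of a weighted undirected graph. It is linear in terms of the volume and
quadratic in terms of the number of vertices. In weighted directed graphs, no exact algorithm
with local access to the graph avoids $\Omega(n)$ queries.

Two questions remain. (1)~Our algorithm is randomized and its polylogarithmic factors are large.
Is there a deterministic algorithm with the same bounds, or one without any dependence on $W$?
(2)~Lemma~\ref{lem:gap} uses that no subset of the target has a noticeably smaller cut value.
Can the approximately extreme sets of~\cite{EHL25}, whose subsets may have a cut value that is
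smaller by a constant factor, be found in near-linear time as well?

\end{document}
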